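\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\IP}[2]{\left<#1,#2\right>}
\newcommand{\vn}[1]{\lVert#1\rVert}

\begin{document}

\title{Closed ideal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical points and the $L^2$-gradient flow of $\int|\nabla H|^2\,d\mu$
on closed hypersurfaces of $\R^{n+1}$. We show that all critical points have constant
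mean curvature if and only if $n\ne4$: in $\R^5$ we construct infinitely many non-round
embedded critical hyperspheres, one of them convex, with energies tending to zero.
We prove that the flow, which is immortal for curves, forms finite-time singularities
in every dimension $n\ge2$. Near any closed hypersurface of constant mean curvature,
however, it exists for all time and converges. This decides in all dimensions the two
questions posed by Andrews, McCoy, Wheeler and Wheeler.
\end{abstract}
\maketitle

\section{Overview}

For a smooth immersion $f:M^n\to\R^{n+1}$ of a closed, connected, oriented manifold,
with mean curvature $H$, set
\[
E[f]=\frac12\int_M|\nabla H|^2\,d\mu\,.
\]
Following Andrews, McCoy, Wheeler and Wheeler \cite{AMWW}, we call the critical points
of $E$ \emph{ideal}, and its $L^2$-gradient flow the \emph{ideal flow}. Those authors
proposed $E$ as a local and unconstrained variational route to hypersurfaces of
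constant mean curvature (CMC), and set the proposal two tests \cite[Section 2]{AMWW}.
Is every smooth equilibrium CMC? Is the flow stable around CMC hypersurfaces?
They answered yes to both for planar curves, and proved in addition that the curve flow
never becomes singular. In this paper we decide all three matters in every dimension.

The theory for curves has since grown to include non-circular expanders \cite{AW} and
energies of higher order \cite{MW2}. Less is known when $n\ge2$. The surface flow was
used numerically in geometric design by Xu and Zhang \cite{XZ}, and a related
fourth-order problem was solved by Caffarelli, Stinga and Vivas \cite{CSV}. McCoy and
Wheeler \cite{MW1} proved that ideal surfaces with flat boundary and small total
curvature are planar. For $n=4$, where $E$ is scale invariant, Bernard, Lan, Martino
and Rivi\`ere \cite{BLMR} established the analyticity of weak critical points for a
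class of energies containing $E$. To our knowledge, no closed ideal hypersurface with
non-constant mean curvature and no singular ideal flow has been found before.

Section \ref{Sideal} contains the first variation and a balance law for symmetric
hypersurfaces, and Section \ref{Sshort} records local existence. Section \ref{Srigid}
treats the equilibria. When $n\ne4$ their rigidity is an elementary consequence of
scaling. When $n=4$ it fails, even among convex hypersurfaces of revolution. The point
is that two conservation laws reduce the sixth-order equation to a system with an
exactly monotone quantity. This gives global control of a shooting problem, in the
spirit of Hsiang's work on CMC hypersurfaces \cite{Hsiang}.

In Section \ref{Ssing} we join two unequal spheres by a thin neck. The energy is then
small, so the flow cannot move the spheres far. We show that the velocity is bounded
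below in $L^2$ for as long as the neck separates two different mean curvatures, so that
a smooth solution would exhaust its energy. The neck estimate is modelled on the use of
the Hopf differential in bubbling analysis for harmonic maps \cite{Parker,QT}. For the
surface diffusion flow, pinchoff was recently obtained by Wheeler \cite{Wheeler} through
a different, self-similar mechanism.

Section \ref{Sstab} proves stability. Here the method is the standard one of Simon
\cite{Simon}, as applied to the Willmore flow in \cite{CFS}.

The following statement collects Proposition \ref{Pscale} and Theorems \ref{TMspheres},
\ref{TMsing} and \ref{TMstab}, together with \cite[Theorem 1.1(a)]{AMWW} for $n=1$.

\begin{thm}
\label{TMoverview}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] Every closed ideal hypersurface of $\R^{n+1}$ is CMC if and only if $n\ne4$.
In $\R^5$ there are pairwise non-similar, embedded, real-analytic ideal hyperspheres
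$\Sigma_0,\Sigma_1,\dots$ with non-constant mean curvature. The first of them is convex,
and $E[\Sigma_k]\to0$.
\item[(b)] The ideal flow of every smooth closed hypersurface of $\R^{n+1}$ exists for
all time if and only if $n=1$. For each $n\ge2$ there are embedded initial data whose
maximal time of existence is finite.
\item[(c)] The ideal flow starting sufficiently close to any closed immersed CMC
hypersurface exists for all time and, after reparametrisation, converges smoothly to a
CMC hypersurface.
\end{enumerate}
\end{thm}

\section{Ideal hypersurfaces}
\label{Sideal}

Let $\nu$ be the unit normal and $A_{ij}=\IP{\partial_i\nu}{\partial_jf}$, so that
$H=\operatorname{tr}A$ is positive on a sphere with its outward normal. Under
$\partial_tf=V\nu$ we have
\[
\partial_tg=2VA\,,\qquad \partial_t\,d\mu=HV\,d\mu\,,\qquad
\partial_tH=-\Delta V-|A|^2V\,.
\]
Integration by parts gives $\frac{d}{dt}E=\int_M\SK V\,d\mu$, where
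\begin{equation}
\label{EQK}
\SK=\Delta^2H+|A|^2\Delta H-A(\nabla H,\nabla H)+\tfrac12H|\nabla H|^2\,.
\end{equation}
Thus $f$ is ideal when $\SK=0$, and the ideal flow is
\begin{equation}
\label{EQflow}
\partial_tf=-\SK\nu\,.
\end{equation}

Our examples are generated by a \emph{profile curve} $(x(s),r(s))$, parametrised by
arc-length, through
\[
\{(x\xi_1,r\xi_2):\xi_1\in\S^m,\ \xi_2\in\S^l\}\subset\R^{m+1}\times\R^{l+1}\,,
\qquad n=m+l+1\,.
\]
If $m=0$ we take only $\xi_1=1$, allow $x$ to have either sign, and omit all terms with
a factor $m$. In the profile plane, with basis $e_x,e_r$, write
$\tau=(x_s,r_s)=(\cos\theta,\sin\theta)$ and $\nu=(-\sin\theta,\cos\theta)$.
The principal curvatures are
\[
\kappa=-\theta_s\,,\qquad \lambda=\frac{\cos\theta}{r}\,,\qquad
\zeta=-\frac{\sin\theta}{x}\,,
\]
with multiplicities $1$, $l$ and $m$. They satisfy
\begin{equation}
\label{EQcodazzi}
\lambda_s=(\kappa-\lambda)\frac{\sin\theta}{r}\,,\qquad
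\zeta_s=(\kappa-\zeta)\frac{\cos\theta}{x}\,.
\end{equation}
Put $\varrho=x^mr^l$, so that $\Delta\phi=\varrho^{-1}(\varrho\phi_s)_s$ on invariant
functions, and set
\[
p=H_s\,,\qquad w=\Delta H\,,\qquad S=w_s\nu+\big(\tfrac12p^2-\kappa w\big)\tau\,.
\]
Then $\SK=\Delta w+|A|^2w+(\frac12H-\kappa)p^2$. The vector $S$ is the Noether current
of translations; compare \cite{Bernard,BLMR}.

\begin{lem}
\label{Lstress}
We have
\[
\varrho^{-1}(\varrho S)_s=\SK\nu-\frac lr\big(\lambda w+\tfrac12p^2\big)e_r
-\frac mx\big(\zeta w+\tfrac12p^2\big)e_x\,.
\]
\end{lem}

\begin{proof}
Since $\nu_s=\kappa\tau$ and $\tau_s=-\kappa\nu$, both sides have normal component
$\Delta w+\kappa^2w-\frac12\kappa p^2$. As $p_s=w-p\varrho_s/\varrho$, the tangential
component of the left side is
\[
w\Big(p-\kappa_s-\kappa\frac{\varrho_s}{\varrho}\Big)-\frac12p^2\frac{\varrho_s}{\varrho}\,.
\]
Substituting $p-\kappa_s=l\lambda_s+m\zeta_s$, \eqref{EQcodazzi} and
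$\varrho_s/\varrho=l\sin\theta/r+m\cos\theta/x$ gives the tangential component of the
right side.
\end{proof}

\section{Local existence and uniqueness}
\label{Sshort}

For normal graphs over a fixed immersion, \eqref{EQflow} is a quasilinear parabolic
equation with principal part $\partial_t-\Delta^3$. The theory of such equations
\cite{MM} yields the following, as in \cite[Section 4]{AMWW}.

\begin{thm}
\label{TMste}
Every smooth closed immersion $f_0:M^n\to\R^{n+1}$ is the initial value of a unique
maximal smooth family of immersions $f:M\times[0,T)\to\R^{n+1}$, $T\in(0,\infty]$,
solving \eqref{EQflow}.
\end{thm}

By uniqueness, the flow keeps the symmetries of its initial data.

\section{Rigidity and its failure in dimension four}
\label{Srigid}

\begin{prop}
\label{Pscale}
If $n\ne4$, then every closed ideal hypersurface of $\R^{n+1}$ is CMC.
\end{prop}

\begin{proof}
We have $E[cf]=c^{n-4}E[f]$ for $c>0$. Differentiating at $c=1$ gives
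$(n-4)E[f]=\int_M\SK\IP f\nu\,d\mu=0$.
\end{proof}

The rest of this section is devoted to the remaining dimension.

\begin{thm}
\label{TMspheres}
For each integer $k\ge0$ there is an embedded, real-analytic, $O(4)$-invariant ideal
hypersphere $\Sigma_k\subset\R^5$ whose mean curvature is positive and non-constant, and
whose distance $r$ from the axis has exactly $2k+1$ critical points along the profile.
Moreover $\Sigma_0$ is convex, and $E[\Sigma_k]\to0$ as $k\to\infty$.
\end{thm}

A closed hypersurface with two different axes of revolution is round, so the
$\Sigma_k$ are pairwise non-similar.

We take $m=0$ and $l=3$, so that $\kappa=H-3\lambda$. Introduce an auxiliary function
$\sigma$ and consider the system
\begin{equation}
\label{EQsys}
\begin{aligned}
r_s&=\sin\theta\,,&\theta_s&=3\lambda-H\,,&\sigma_s&=\tfrac12r\,,\\
H_s&=p\,,&p_s&=w-3p\frac{\sin\theta}{r}\,,\quad&w_s&=-H\lambda p\,,
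\end{aligned}
\end{equation}
which is regular for $r>0$, together with the constraints
\begin{equation}
\label{EQcon}
\sigma p=\kappa r\,,\qquad \sigma w=\tfrac12pr+H\sin\theta\,.
\end{equation}
These equations arise from setting to zero the fluxes associated with axial translation
and dilation. We need only the converse. They are invariant under dilation, with
$\sigma$ scaling as length squared.

\begin{lem}
\label{Lreduce}
The system \eqref{EQsys} preserves \eqref{EQcon}. A solution of both on which $\theta$
has isolated zeros and $|\theta|<\pi/2$ generates an ideal hypersurface.
\end{lem}

\begin{proof}
Let $a=\sigma p-\kappa r$ and $b=\sigma w-\frac12pr-H\sin\theta$. From
\eqref{EQcodazzi} and the first five equations of \eqref{EQsys} we calculate
\begin{equation}
\label{EQab}
a_s=b-3a\frac{\sin\theta}{r}\,,\qquad b_s=\sigma(w_s+H\lambda p)-H\lambda a\,.
\end{equation}
With the sixth equation this is a homogeneous linear system for $(a,b)$, which proves
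the first claim. Next, \eqref{EQcon} gives
$\kappa rw=\sigma pw=\frac12p^2r+Hp\sin\theta$. Hence
\[
S=-\frac{Hp}{r}(\cos\theta\,\nu+\sin\theta\,\tau)=-\frac{Hp}{r}\,e_r\,.
\]
The $e_x$-component of Lemma \ref{Lstress} now reads $\SK\sin\theta=0$.
\end{proof}

\begin{lem}
\label{Lcap}
For each $\eta\ge0$ there is a solution of \eqref{EQsys} and \eqref{EQcon}, for small
$s>0$, that generates a real-analytic cap with
$(r,\theta,H,\sigma)\to(0,\frac\pi2,\eta,-1)$ as $s\to0$. It depends continuously on
$\eta$.
\end{lem}

\begin{proof}
We look for $H$ and $\sigma$ as functions of $\xi=r^2$. Define
$\lambda(\xi)=\frac12\int_0^1H(\xi v)\,v\,dv$, and solve
\[
H=\eta+\int_0^\xi\frac{H-3\lambda}{2\sigma\sqrt{1-\xi'\lambda^2}}\,d\xi'\,,\qquad
\sigma=-1+\int_0^\xi\frac{d\xi'}{4\sqrt{1-\xi'\lambda^2}}\,.
\]
On a small disc, the right sides define a contraction of a ball about $(\eta,-1)$ in
the bounded holomorphic functions, locally uniformly in $\eta$. The fixed point is real
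for real $\xi$ and is continuous in $\eta$.

Set $\cos\theta=r\lambda$, $\sin\theta=\sqrt{1-r^2\lambda^2}$, $ds=dr/\sin\theta$,
$p=H_s$ and $w=p_s+3p\sin\theta/r$. The definition of $\lambda$ says that
$(r^3\cos\theta)_r=Hr^3$, which is the equation for $\theta$. The integral equations
say that $a=0$ and $\sigma_s=r/2$. Then \eqref{EQab} gives $b=0$ and the equation for
$w$. Finally $dx/d\xi=\lambda/(2\sqrt{1-\xi\lambda^2})$, so $x$ is an analytic function
of $r^2$.
\end{proof}

For $\eta=0$ the solution is a hyperplane, with $r=s$ and $\sigma=-1+s^2/4$. For
$\eta>0$ we have $\kappa\to\eta/4$ at the pole, so $p\ne0$ nearby. Since $(p,w)$ solves
a homogeneous linear system,
\begin{equation}
\label{EQnonzero}
(p,w)\ne(0,0)\quad\text{along the whole solution.}
\end{equation}

The shooting is controlled by the scale-invariant quantities
\[
y=Hr\,,\qquad D=\kappa r=y-3\cos\theta\,,\qquad B=-\sigma H^2\,,\qquad
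\Phi=y^3\cos\theta-\tfrac14y^4\,.
\]
Here $\Phi/H^3$ is the classical first integral of the Delaunay hypersurfaces. Its
derivative is $-\frac14pr^4$, and therefore
\begin{equation}
\label{EQmono}
\Phi_s=H^2pr^3(3\cos\theta-Hr)=-H^2p\kappa r^4=Bp^2r^3\,.
\end{equation}
So $\Phi$ is non-decreasing while $\sigma\le0$.

\begin{lem}
\label{Lapriori}
For $\eta>0$ the solution extends, with $r>0$, beyond the point $s_*=s_*(\eta)$ at which
$\sigma=0$. On $(0,s_*]$ we have $|\theta|<\pi/2$ and $0<y<4\cos\theta$.
\end{lem}

\begin{proof}
Let $(0,s_*)$ be the maximal interval on which the solution exists with $r>0$ and
$\sigma<0$. By \eqref{EQmono}, $\Phi>0$ there. Thus $y$ cannot vanish, so
$0<y<4\cos\theta$ and $|\theta|<\pi/2$. In particular $H>0$ and $|D|\le3$. Also
$\Phi\le\frac{27}4$, with equality only at $(y,\theta)=(3,0)$.

Let $u=\int_0^sH\,ds$, and denote $d/du$ by a prime. Using $p=-DH^2/B$ we find
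\begin{equation}
\label{EQinv}
\theta'=-\frac Dy\,,\qquad y'=\sin\theta-\frac{yD}B\,,\qquad
B'=-\frac y2-2D\,,\qquad \Phi'=\frac{y^3D^2}B\,.
\end{equation}
Fix $s_1\in(0,s_*)$. Beyond $s_1$ we have $y\ge y_1:=\Phi(s_1)^{1/3}$, and so
\[
(\log B)'\le-\frac{y_1}{4B}+F\,,\qquad F=\frac{4D^2}{y_1B}\le\frac{4\Phi'}{y_1^4}\,.
\]
The integral of $F$ is bounded. Hence the derivative of the positive function
$B\exp(-\int F)$ is at most a negative constant, and the range of $u$ is finite.
As $(\log r)'=\sin\theta/y$ is bounded, $r$ and $H=y/r$ stay between positive constants
on $[s_1,s_*)$. It follows that $s_*<\infty$ and, by linearity, that $(p,w)$ is bounded.
The solution therefore continues past $s_*$, and $\sigma(s_*)=0$ by maximality. The
inequalities hold at $s_*$ because $\Phi(s_*)>0$.
\end{proof}

Note that $s_*$ is continuous in $\eta$, since $\sigma_s>0$, and that
\begin{equation}
\label{EQB}
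B(0)=\eta^2\,,\qquad |B'|\le8\,,\qquad B=0\ \text{ at }s_*\,.
\end{equation}
Let $N(\eta)$ be the number of zeros of $\theta$ in $(0,s_*(\eta))$.

\begin{lem}
\label{Ljump}
Let $\eta_0>0$. Then $N(\eta_0)<\infty$, and $N(\eta)\in\{N(\eta_0),N(\eta_0)+1\}$ for
$\eta$ near $\eta_0$. If $\theta(s_*)\ne0$ for $\eta=\eta_0$, then $N$ is constant near
$\eta_0$.
\end{lem}

\begin{proof}
If $\theta=\kappa=0$ at a point with $\sigma<0$, then \eqref{EQcon} gives $p=w=0$,
contrary to \eqref{EQnonzero}. So the zeros in $(0,s_*)$ are simple. There are none near
the pole, locally uniformly in $\eta$. It remains to examine the endpoint when
$\theta(s_*)=0$ for $\eta=\eta_0$.

For every $\eta$, the constraints at $s_*$ give $\kappa=0$ and $pr=-2H\sin\theta$.
By \eqref{EQcodazzi},
\[
\theta_s=0\,,\qquad\theta_{ss}=\frac{H\sin\theta}{r}\qquad\text{at }s_*\,.
\]
For $\eta=\eta_0$ we also have $p=0$ and $\theta_{sss}=-w\ne0$ at $s_*$. Put
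$g(d)=\pm\theta(s_*(\eta)-d)$, choosing the sign and $d_0>0$ so that $g_{ddd}>0$ on
$[0,d_0]$ for all $\eta$ near $\eta_0$. We know that $g_d(0)=0$ and that $g_{dd}(0)$ has
the sign of $g(0)$. If $g(0)\ge0$, as happens at $\eta_0$, then $g>0$ on $(0,d_0]$.
If $g(0)<0$, then the strictly convex function $g_d$ is initially negative and changes
sign at most once, so $g$ has at most one zero in $(0,d_0]$. The number of zeros in
$(0,s_*-d_0]$ does not change near $\eta_0$.
\end{proof}

\begin{lem}
\label{Lcount}
We have $N(\eta)=0$ for small $\eta>0$, and $N(\eta)\to\infty$ as $\eta\to\infty$.
\end{lem}

\begin{proof}
For small $\eta$ the solution is close to the hyperplane on $(0,3]$, so $\theta>0$ there
and $s_*<3$.

Now fix $U>0$ and let $\eta\to\infty$. By \eqref{EQB} and \eqref{EQinv}, on
$0\le u\le U$ we have uniformly $B\to\infty$, $\Phi\to0$ and $y'=\sin\theta+o(1)$.
Consider a point with $|\theta|\le\pi/3$. If $y\le1$, then
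$\theta'=3\cos\theta/y-1\ge\frac12$. If $y>1$, then $\cos\theta/y=\frac14+o(1)$ and
$\theta'=-\frac14+o(1)$. In both cases $|\theta'|\ge\frac15$ for large $\eta$.

Let $I\subset[0,U]$ be an interval on which $\theta\ne0$. Since $\theta$ has no critical
points in $\{|\theta|\le\pi/3\}$, this set meets $I$ in at most two intervals, at the
ends of $I$, each of length at most $5\pi/3$. On the remaining interval
$|y'|\ge\frac12$, so its length is at most $8$. Hence $|I|<19$ and
$N(\eta)\ge U/19-1$.
\end{proof}

\begin{lem}
\label{Lenergy}
We have $\int_0^{s_*}p^2r^3\,ds\to0$ as $\eta\to\infty$.
\end{lem}

\begin{proof}
{\bf Step 1.}
We claim that for $\delta>0$ there are $B_\delta,c_\delta>0$ such that
\[
\int_Iy^3D^2\,du\ge c_\delta
\]
for every $u$-interval $I$ of unit length on which $B\ge B_\delta$ and
$\Phi\le\frac{27}4-\delta$. If not, there are solutions on unit intervals with
$\Phi\le\frac{27}4-\delta$, $\inf B\to\infty$ and $\int y^3D^2\,du\to0$. By
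\eqref{EQinv}, a subsequence of the functions $y$ converges uniformly.

If the limit is positive on a subinterval, then we may assume that $\theta$ converges
there too. The limit has $D=0$, $\theta'=0$ and $y'=\sin\theta$. So $y=3\cos\theta$ is
constant and $\theta=0$, which gives the contradiction $\Phi=\frac{27}4$.
If instead $y\to0$ uniformly, then $\theta'\to+\infty$ uniformly on
$\{|\theta|\le\pi/3\}$, so this set is at most one interval, of length $o(1)$. Then
$|y'|\ge\frac12$ on an interval of length $\frac13$, again a contradiction.

{\bf Step 2.}
For $0<\beta<\eta^2$ let $u_\beta$ be the first value of $u$ with $B=\beta$. We claim
that, for fixed $\beta$, $\Phi(u_\beta)\to\frac{27}4$ as $\eta\to\infty$. Suppose that
$\Phi(u_\beta)\le\frac{27}4-\delta$, and put $\beta'=\max\{\beta,B_\delta\}$. Step 1
applies on $[0,u_{\beta'}]$, where $B\le\beta'+8(u_{\beta'}-u)$ by \eqref{EQB}. Thus
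\[
\frac{27}4\ge\Phi(u_{\beta'})\ge\sum_{1\le i\le u_{\beta'}}\frac{c_\delta}{\beta'+8i}\,.
\]
As $u_{\beta'}\ge(\eta^2-\beta')/8$, this is impossible for large $\eta$.

{\bf Step 3.}
By \eqref{EQmono}, $p^2r^3\,ds=d\Phi/B$, so the part $u\le u_\beta$ contributes at most
$27/(4\beta)$ to the integral. The integral is scale invariant, and we rescale so that
$H=1$ at $u_\beta$. At that point $\sigma=-\beta$, while $(r,\theta)\to(3,0)$ by Step 2
and $(p,w)\to(0,0)$ by \eqref{EQcon}. The limiting solution of \eqref{EQsys} is the
cylinder $r\equiv3$, on which $p\equiv0$ and $\sigma$ reaches zero after length
$2\beta/3$. By continuous dependence, the part $u\ge u_\beta$ contributes $o(1)$.
Since $\beta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMspheres}]
Let $\eta_k=\sup\{\eta>0:N(\eta)\le k\}$, which is positive and finite by Lemma
\ref{Lcount}. Every neighbourhood of $\eta_k$ contains points with $N\le k$ and points
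with $N\ge k+1$. Lemma \ref{Ljump} therefore gives $N(\eta_k)=k$ and $\theta(s_*)=0$ for
$\eta=\eta_k$. Then $\theta=p=\sigma=0$ at $s_*$. The system \eqref{EQsys} is invariant
under
\[
s\mapsto2s_*-s\,,\qquad(r,\theta,H,p,w,\sigma)\mapsto(r,-\theta,H,-p,w,-\sigma)\,,
\]
so the solution is symmetric about $s_*$ and closes up with a second analytic cap at
$2s_*$. Because $x_s=\cos\theta>0$, it generates an embedded analytic hypersphere
$\Sigma_k$. This is ideal by Lemma \ref{Lreduce}. Its mean curvature is positive by
Lemma \ref{Lapriori} and non-constant by \eqref{EQnonzero}, and $r_s=\sin\theta$ has
$2k+1$ zeros.

On $\Sigma_0$ we have $\theta>0$ in $(0,s_*)$, and $\kappa>0$ near the pole. At a first
zero of $\kappa$ in $(0,s_*)$, \eqref{EQcon} would give $p=0$, and then
$\kappa_s=3\lambda\sin\theta/r>0$ by \eqref{EQcodazzi}. This is impossible. Hence $r$ is
a concave function of $x$, and $\Sigma_0$ is convex.

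Finally, $N$ is bounded on bounded sets by Lemmas \ref{Ljump} and \ref{Lcount}, so
$\eta_k\to\infty$. Lemma \ref{Lenergy} gives
$E[\Sigma_k]=|\S^3|\int_0^{s_*}p^2r^3\,ds\to0$.
\end{proof}

\begin{rmk}
For curves, smallness of the scale-invariant energy forces convergence to a circle
\cite[Theorem 1.1]{AMWW}. The $\Sigma_k$ show that for $n=4$ there is no such threshold
and no energy gap, even among embedded mean convex hyperspheres. All principal
curvatures of $\Sigma_0$ are positive, except that $\kappa$ vanishes on the equator. We
do not know whether a closed ideal hypersurface of $\R^5$ with $A>0$ everywhere must be
round.
\end{rmk}

\section{Finite-time singularities}
\label{Ssing}

\begin{thm}
\label{TMsing}
For each $n\ge2$ there is a smooth closed embedded hypersurface of $\R^{n+1}$ whose ideal
flow has finite maximal time of existence. It is diffeomorphic to $\S^2$ if $n=2$, and to
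$\S^{n-2}\times\S^2$ if $n\ge3$. When $n=2$, its scale-invariant energy
$\operatorname{Area}\cdot E$ may be taken arbitrarily small.
\end{thm}

In this section $l=1$ and $m=n-2$. Profiles are defined on an interval $[0,L]$, have
$r>0$ in its interior, and close up smoothly on the axis $r=0$ at both ends. Rotating a
profile about the $x$-axis gives an auxiliary immersed sphere in $\R^3$, with mean
curvature $h=\kappa+\lambda=H-m\zeta$. We use its conformal coordinate $z$, given by
$dz=ds/r$, in which
\begin{equation}
\label{EQconf}
(\log r)_z=\sin\theta\,,\qquad\theta_z=\cos\theta-rh\,,\qquad
(r\cos\theta)_z=r^2h\sin\theta\,.
\end{equation}
Set
\[
\SA=\int r\,ds\,,\qquad\SV=\frac12\int r^2\cos\theta\,ds\,,\qquad\SW=\int h^2r\,ds\,.
\]
Since $\int\kappa\lambda r\,ds=2$ and $\int\kappa r\cos\theta\,ds=\int\sin^2\theta\,ds$,
we have
\begin{equation}
\label{EQbasic}
\int(\theta_z^2+\cos^2\theta)\,dz=\SW-4\,,\qquad
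L=\int hr\cos\theta\,ds\le\sqrt{\SW\SA}\,.
\end{equation}

We consider sequences of profiles $\gamma_j$ located near $x=j$, and usually suppress
the index. On $\gamma_j$ put
\[
\omega=(x/j)^m\,,\qquad\bar E=\frac12\int\omega H_z^2\,dz\,,\qquad
\bar D=\int\omega\SK^2r\,ds\,.
\]
The last two are $E$ and $\vn{\SK}_2^2$ divided by the same constant, so
$\frac{d}{dt}\bar E=-\bar D$ along the flow. We call the sequence \emph{admissible} if
\[
|x-j|\le\frac j2\,,\qquad\SW\le\frac{33}2\,,\qquad
\SA\to10\,,\qquad\SV\to6\,,\qquad\bar E\to0\,.
\]
The limiting values are those of two spheres of radii $1$ and $2$. The weight $\omega$
then lies between positive constants. Below, $C$ denotes constants independent of $j$.
Note that
\begin{equation}
\label{EQhH}
|H-h|\le\frac Cj\,,\qquad|H_z-h_z|\le\frac Cj\big(|\theta_z|+r\big)\,.
\end{equation}

\begin{lem}
\label{Lshape}
Along an admissible sequence, $\SW\to16$. After passing to a subsequence, there are
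$\rho\in(0,\frac12)$ and $h_1\ne h_2$ such that the following hold for large $j$.
\begin{enumerate}
\item[(i)] The set $\{r\le\rho\}$ consists of three intervals. On the outer two, $r$ is
monotone. On the middle one, the \emph{neck}, $r$ decreases to a minimum
$\varepsilon=\varepsilon_j\to0$ and then increases.
\item[(ii)] On each of these four monotone pieces,
\[
|z-z'|-13\le|\log r(z)-\log r(z')|\le|z-z'|\,,\qquad|h|\le C|\log r|\,.
\]
\item[(iii)] On the arcs of length $\rho$ centred at the two ends of the neck, $h$
converges uniformly to $h_1$ and $h_2$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{EQbasic} and \eqref{EQhH}, the lengths are bounded and $\int h_z^2\,dz\to0$.
Translate the profiles in $x$ and parametrise them with constant speed on $[0,1]$. A
subsequence converges uniformly. On compact subsets of the set where the limit has
$r>0$, the tangent is bounded in $W^{1,2}$, $h$ is bounded in $L^2$, and $h_s\to0$ in
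$L^2$. So on each component of that set the curves converge locally in $C^1$, and $h$
converges locally uniformly to a constant.

On such a component the limit has $r\cos\theta-\frac12hr^2$ constant, and the constant
is zero because $r\to0$ at the ends. Thus $\cos\theta=hr/2$ and $\theta_s=-h/2$. Here
$h\ne0$, since otherwise $r$ would be monotone. The component is therefore a semicircle
of radius $|a|$, where $a=2/h$, and contributes $2a^2$, $\frac23a^3$ and $8$ to $\SA$,
$\SV$ and $\SW$. By Fatou's lemma there are at most two components. The integrals $\SA$
and $\SV$ pass to the limit, so $\sum a_i^2=5$ and $\sum a_i^3=9$. Since $9$ is neither
$5^{3/2}$ nor $2(5/2)^{3/2}$, there are exactly two components, and $h_1\ne h_2$. Choose
$\rho<\frac12\min\{1,|a_1|,|a_2|\}$. Then $\{r\le\rho\}$ consists of three intervals for
large $j$, and (iii) holds.

Suppose that, for infinitely many $j$, $r$ has a local maximum $z_0$ inside these
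intervals. The $C^1$ convergence forces $r(z_0)\to0$. At $z_0$ we have $\sin\theta=0$
and $0\ge(\sin\theta)_z=1-rh\cos\theta$, so $r|h|\ge1$. For $|z-z_0|\le1$ we have
$|h(z)-h(z_0)|=o(1)$ and $|\log r(z)-\log r(z_0)|\le|z-z_0|$. Hence
\[
\int_{|z-z_0|\le1}h^2r^2\,dz\ge1-e^{-2}-o(1)\,,
\]
and this contribution comes from a region where $r\to0$. Adding the two semicircles
gives $\liminf\SW>\frac{33}2$, a contradiction. This proves (i).

On a monotone piece, $|\log r(z)-\log r(z')|$ is the integral of
$|\sin\theta|\ge1-\cos^2\theta$, so \eqref{EQbasic} gives the first part of (ii). The
second follows from the first, because $h$ is bounded where $r=\rho$ and
$|h(z)-h(z')|\le C|z-z'|^{1/2}$.

By (ii), for fixed $a>0$ and $b\ge0$, and all $d\in(0,\rho]$,
\begin{equation}
\label{EQtail}
\int_{\{r\le d\}}r^a|\log r|^b\,dz\le Cd^a|\log d|^b\,.
\end{equation}
In particular $\int_{\{r\le d\}}h^2r^2\,dz\le Cd^2|\log d|^2$, and so $\SW\to16$ along
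the subsequence. As the argument applies to every subsequence, $\SW\to16$ along the whole
sequence.
\end{proof}

The next estimate is the key one. It says that a thin neck in approximate equilibrium
cannot support a jump in mean curvature.

\begin{prop}
\label{Pneck}
There is no admissible sequence with $\bar D\to0$.
\end{prop}

\begin{proof}
Suppose there is one, and apply Lemma \ref{Lshape}. Define
\[
P=\omega r\IP S{e_x}\,,\qquad R=\omega r^2\IP S{e_r}\,.
\]
The normal and tangential components of $S$ give
\begin{align}
\omega w_z&=-P\sin\theta+\frac{R\cos\theta}r\,,\label{EQw}\\
\tfrac12\omega H_z^2+\omega rw\theta_z&=rP\cos\theta+R\sin\theta\,.\label{EQhopf}
\end{align}
Lemma \ref{Lstress} yields
\begin{align}
P_z&=-\omega r^2\SK\sin\theta-\frac{m\omega}x\big(\zeta r^2w+\tfrac12H_z^2\big)\,,
\label{EQP}\\
R_z&=\omega r^3\SK\cos\theta-\omega r^2hw-rP\cos\theta\,,\label{EQR}
\end{align}
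where for \eqref{EQR} we used
$\IP S{e_r}\sin\theta=\frac12p^2-\kappa w-\IP S{e_x}\cos\theta$. We note also that
\begin{equation}
\label{EQq}
(\omega H_z)_z=\omega r^2w\,,\qquad
\int r^2|\SK|\,dz\le C\sqrt{\SA\bar D}\to0\,.
\end{equation}

{\bf Step 1: The ends of the neck.}
Let $I$ be one of the arcs in Lemma \ref{Lshape}(iii). On $I$ the principal curvatures
and $\varrho_s/\varrho$ are bounded, while $p\to0$ and $\SK\to0$ in $L^2(ds)$. From
$w=p_s+p\varrho_s/\varrho$ we obtain $w\to0$ in $H^{-1}(I)$. The formula for $\SK$ gives
\[
\vn{w}_{W^{2,1}(I)}\le C\vn{w}_{W^{1,1}(I)}+o(1)\,.
\]
The inclusion $W^{2,1}(I)\subset W^{1,1}(I)$ is compact, so Ehrling's lemma bounds
$C\vn{w}_{W^{1,1}}$ by $\frac12\vn{w}_{W^{2,1}}+C'\vn{w}_{H^{-1}}$. Hence $w\to0$ in
$W^{2,1}(I)$. It follows that $w$, $w_s$ and $p$ tend to zero uniformly on $I$, and so do
$P$ and $R$.

{\bf Step 2: Propagation along the neck.}
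On either half of the neck, let $\ell$ be the $z$-distance from its outer end. By Lemma
\ref{Lshape}(ii), $r$ is comparable to $e^{-\ell}$. Put
\[
Z(\ell)=|w(0)|+\max_{[0,\ell]}\big(|P|+|R|\big)\,.
\]
Integrating \eqref{EQw} gives $r|w|\le CZ$. Then Step 1, \eqref{EQP}, \eqref{EQR} and
\eqref{EQq} imply
\[
Z(\ell)\le o(1)+C\int_0^\ell r|\log r|\,Z\,d\ell'\,.
\]
By \eqref{EQtail} and Gr\"onwall's inequality,
\begin{equation}
\label{EQdelta}
\delta_j:=\sup_{\text{neck}}\big(|P|+|R|+r|w|\big)\to0\,.
\end{equation}

{\bf Step 3: Comparing the two sides.}
Let $z_-<z_+$ be points on the two halves of the neck with $r=\sqrt\varepsilon$.
Integrating the last equation of \eqref{EQconf} from the minimum of $r$, and using
\eqref{EQtail}, we find $|r\cos\theta|\le\varepsilon+C\varepsilon|\log\varepsilon|$ at
$z_\pm$. Consequently
\[
|\cos\theta|+|\theta_z|+|\sin\theta\mp1|\le C\sqrt\varepsilon\,|\log\varepsilon|
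\qquad\text{at }z_\pm\,.
\]
Add the identities \eqref{EQhopf} at $z_+$ and $z_-$. By \eqref{EQdelta},
\[
\tfrac12(\omega H_z^2)(z_+)+\tfrac12(\omega H_z^2)(z_-)
\le R(z_+)-R(z_-)+C\sqrt\varepsilon\,|\log\varepsilon|\,.
\]
On the other hand, \eqref{EQR}, \eqref{EQq}, \eqref{EQdelta} and \eqref{EQtail} give
$|R(z_+)-R(z_-)|\le C\sqrt\varepsilon\,|\log\varepsilon|$. Therefore
$|H_z(z_\pm)|\le C\varepsilon^{1/5}$.

Since $|(\omega H_z)_z|\le C\delta_jr$, it follows from \eqref{EQtail} that
$|H_z|\le C(\varepsilon^{1/5}+\delta_jr)$ on the whole neck. The neck has $z$-length at
most $C|\log\varepsilon|$, so the oscillation of $H$ over it is at most
\[
C\varepsilon^{1/5}|\log\varepsilon|+C\delta_j\to0\,.
\]
By \eqref{EQhH} and Lemma \ref{Lshape}(iii) we conclude that $h_1=h_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMsing}]
{\bf Initial data.}
Choose smooth functions $\chi,\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to
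$0$ on $[\frac12,\infty)$. For large $j$, for $\varepsilon=1/j$ and for $a\in\{1,2\}$,
define
\[
g_a(r)=\frac\varepsilon r\,\chi(r)+\frac ra\,\psi\Big(\frac{\log r}{\log\varepsilon}\Big)\,,
\qquad\varepsilon\le r\le a\,.
\]
Then $0<g_a<1$ on $(\varepsilon,a)$. The equation $\cos\theta=g_a(r)$ describes a
catenary for $r\le\sqrt\varepsilon$, and a circle of radius $a$ centred on the axis for
$r\ge\frac12$. Let the profile leave the axis along a quarter circle of radius $1$,
descend to the point $(j,\varepsilon)$ with $\cos\theta=g_1(r)$, ascend to $r=2$ with
$\cos\theta=g_2(r)$, and return to the axis along a quarter circle of radius $2$. It is
smooth and $x$ increases along it, so it generates an embedded hypersurface of the stated
topology.

On the two middle pieces,
\[
h=\frac{(rg_a)_r}r=\frac{\varepsilon\chi'}r+\frac1a\Big(2\psi+\frac{\psi'}{\log\varepsilon}\Big)\,.
\]
Thus $h$ is bounded, and $\int h_z^2\,dz\le\int h_r^2\,r\,dr\le C/|\log\varepsilon|$.
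Also $g_a\to r/a$ and $h\to2/a$ pointwise, $g_a\le\frac34$ on
$[\sqrt\varepsilon,\frac12]$, and the catenary has length at most $2\sqrt\varepsilon$. So
$(\SA,\SV,\SW)\to(10,6,16)$ and $|x-j|\le C$. By \eqref{EQbasic} and \eqref{EQhH}, the
initial values $e_j$ of $\bar E$ tend to zero. For $n=2$ this means that
$\operatorname{Area}\cdot E\to0$.

{\bf The flow stays admissible.}
Suppose that, for infinitely many $j$, the flow exists on $[0,1]$. It keeps its symmetry,
and the profile moves with normal velocity $-\SK$. Let $t_j\in(0,1]$ be maximal such that
$\SW\le\frac{33}2$ and $|x-j|\le j/2$ on $[0,t_j]$. We have
\[
\int_0^{t_j}\bar D\,dt\le e_j\,,\qquad\int_0^{t_j}\sqrt{\bar D}\,dt\le\sqrt{e_j}\,.
\]
With $\mathcal B=\int(x-j)\,r\,ds$, the first variation formulae on the auxiliary sphere
are
\begin{gather*}
\frac{d\SA}{dt}=-\int h\SK r\,ds\,,\qquad\frac{d\SV}{dt}=-\int\SK r\,ds\,,\\
\frac{d\mathcal B}{dt}=-\int\big((x-j)h-\sin\theta\big)\SK r\,ds\,.
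\end{gather*}
By the Cauchy--Schwarz inequality, $\SA\to10$, $\SV\to6$ and $\mathcal B=o(j)$, uniformly
on $[0,t_j]$. Hence any choice of times in $[0,t_j]$ gives an admissible sequence. At
time $t_j$, Lemma \ref{Lshape} gives $\SW\to16$, and
$|x-j|\le|\mathcal B|/\SA+L=o(j)$. Both defining inequalities are then strict, so $t_j=1$
for large $j$.

{\bf Conclusion.}
There is a time in $[0,1]$ at which $\bar D\le e_j$. The profiles at these times form an
admissible sequence with $\bar D\to0$, contradicting Proposition \ref{Pneck}. So $T\le1$
for all large $j$.
\end{proof}

\begin{rmk}
The proof shows that the smooth flow ceases to exist. It does not identify a blowup
profile or rate.
\end{rmk}

\section{Stability of constant mean curvature hypersurfaces}
\label{Sstab}

Let $f_*:M^n\to\R^{n+1}$ be a closed CMC immersion with normal $\nu_*$ and measure
$d\mu_*$. Fix $\alpha\in(0,1)$, write $\vn{\cdot}_{6,\alpha}$ for the norm of
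$C^{6,\alpha}(M)$, and set $f_u=f_*+u\nu_*$. We make no assumption on the index or the
nullity of $f_*$.

\begin{thm}
\label{TMstab}
For every sufficiently small $\varepsilon>0$ there is a $\delta>0$ with the following
property. If $u_0$ is smooth and $\vn{u_0}_{6,\alpha}<\delta$, then the ideal flow of
$f_{u_0}$ exists for all time. Up to reparametrisation it equals $f_{u(t)}$, where
$\vn{u(t)}_{6,\alpha}\le\varepsilon$ and $u(t)\to u_\infty$ in $C^\infty$. The limit
$f_{u_\infty}$ is CMC.
\end{thm}

The $L^2(d\mu_*)$-gradient of $\SE(u)=E[f_u]$ is
\[
\SM(u)=\SK[f_u]\IP{\nu_u}{\nu_*}\frac{d\mu_u}{d\mu_*}\,.
\]
This is an analytic function of the $6$-jet of $u$. So $\SE$ and
$\SM:C^{6,\alpha}\to C^{0,\alpha}$ are analytic near zero, and $\SE(0)=0$, $\SM(0)=0$.
Since $\nabla H=0$ on $f_*$, \eqref{EQK} gives
\[
\SL:=D\SM(0)=-J\Delta J\,,\qquad J=\Delta+|A|^2\,,
\]
which is self-adjoint and elliptic. As operators from $W^{6,2}$ to $L^2$, we have
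$\vn{D\SM(u)-\SL}\le C\vn{u}_{6,\alpha}$ for small $u$.

\begin{prop}
\label{PLS}
There are $\vartheta\in(0,\frac12]$ and $\delta_1,C>0$ such that
$\SE(u)^{1-\vartheta}\le C\vn{\SM(u)}_2$ whenever $\vn{u}_{6,\alpha}\le\delta_1$.
\end{prop}

\begin{proof}
We follow \cite{Simon}. Let $\Pi$ be the $L^2$-projection onto the finite-dimensional
space $\ker\SL$. Then $\SL+\Pi$ is an isomorphism $C^{6,\alpha}\to C^{0,\alpha}$ and
$W^{6,2}\to L^2$. Hence $\SM+\Pi$ has an analytic local inverse $\Psi$, and
$\Gamma=\SE\circ\Psi$ is analytic near zero in $\ker\SL$.

For small $u$ put $v=\Psi(\Pi u)$. Then $(\SM+\Pi)(u)-(\SM+\Pi)(v)=\SM(u)$. The bound on
$D\SM-\SL$ gives $\vn{u-v}_{W^{6,2}}\le C\vn{\SM(u)}_2$, and therefore
$\vn{\SM}_2\le C\vn{\SM(u)}_2$ on the segment from $u$ to $v$. It follows that
\[
|\SE(u)-\Gamma(\Pi u)|\le C\vn{\SM(u)}_2^2\,,\qquad
|\nabla\Gamma(\Pi u)|\le C\vn{\SM(u)}_2\,.
\]
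The finite-dimensional \L ojasiewicz inequality $\Gamma^{1-\vartheta}\le C|\nabla\Gamma|$,
valid near zero for some $\vartheta\in(0,\frac12]$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMstab}]
Up to reparametrisation, the flow is
\[
u_t=-c(u)\SM(u)\,,\qquad c(u)=\IP{\nu_u}{\nu_*}^{-2}\frac{d\mu_*}{d\mu_u}\,.
\]
Its linearisation at the stationary solution $u=0$ is $\partial_t+\SL$. By Schauder
theory \cite{Eidelman}, the map $u\mapsto(u_t+\SL u,u(0))$ is an isomorphism from
$C^{6+\alpha,1+\alpha/6}(M\times[0,2])$ onto
$C^{\alpha,\alpha/6}(M\times[0,2])\times C^{6,\alpha}(M)$. The inverse function theorem
and interior Schauder estimates then provide $\delta_2,C_0,C_1,\ldots$ such that, if
$\vn{u_0}_{6,\alpha}\le\delta_2$, the solution exists on $[0,2]$ and
\begin{equation}
\label{EQsmooth}
\sup_{[0,2]}\vn{u}_{6,\alpha}\le C_0\vn{u_0}_{6,\alpha}\,,\qquad
\sup_{[1,2]}\vn{u}_{C^k}\le C_k\quad(k\ge1)\,.
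\end{equation}
Decrease $\delta_2$ so that $C_0\delta_2\le\min\{\delta_1,\varepsilon\}$, and take
$\delta\le\delta_2$.

Suppose that $\vn{u(i)}_{6,\alpha}\le\delta_2$ for $i=0,\dots,N$. By \eqref{EQsmooth},
the solution exists on $[0,N+2]$ and Proposition \ref{PLS} applies there. Thus
\[
-\frac{d}{dt}\SE=\int_Mc\,\SM^2\,d\mu_*\ge C^{-1}\SE^{1-\vartheta}\vn{u_t}_2\,.
\]
If $\SE$ ever vanishes, the solution is stationary from then on. In either case
\begin{equation}
\label{EQlength}
\int_0^{N+2}\vn{u_t}_2\,dt\le C\SE(u_0)^\vartheta\,.
\end{equation}
So $\vn{u(N+1)}_2\le C\delta+C\delta^\vartheta$. Interpolating with
$\vn{u(N+1)}_{C^7}\le C_7$ gives $\vn{u(N+1)}_{6,\alpha}\le\delta_2$ once $\delta$ is
small, independently of $N$.

By induction the solution is global and satisfies $\vn{u(t)}_{6,\alpha}\le\varepsilon$.
It converges in $L^2$ by \eqref{EQlength}, and hence in $C^\infty$ by \eqref{EQsmooth}.
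Since $\int_0^\infty\vn{\SM(u)}_2^2\,dt<\infty$, the limit has $\SM(u_\infty)=0$.
Proposition \ref{PLS} gives $\SE(u_\infty)=0$, so $f_{u_\infty}$ is CMC.
\end{proof}

\begin{rmk}
If $f_*$ is a round sphere, then $\ker\SL$ is spanned by the constants and the first
spherical harmonics. It is therefore the tangent space to the family of round spheres,
and $\Gamma\equiv0$. We may then take $\vartheta=\frac12$, and the flow converges
exponentially fast to a round sphere.
\end{rmk}

\end{document}
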